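\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem*{Corollary}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\q}{\mathfrak q}
\newcommand{\p}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\bR}{\mathbf R}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ur}{\mathrm{ur}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sel}{Sel}
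\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Char}{char}

\title{Codimension $d$ cycles in Iwasawa theory and self-dual characters of CM fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bleher, Chinburg, Greenberg, Kakde, Pappas, Sharifi and Taylor proposed that the leading cycle of an Iwasawa module should be described by $p$-adic $L$-functions, whatever its codimension. We prove a formula of this kind in every codimension $d\ge2$. The setting is the anticyclotomic deformation of a conjugate self-dual character of a CM field of degree $2d$ in which $p$ splits completely. The characteristic ideal attached to each CM type is a square. The square roots cut out the support of the dual fine Selmer group, with the correct multiplicities in codimension $d$. Under the main conjectures, they are square roots of Katz $p$-adic $L$-functions. For every such field, we construct infinitely many characters for which the codimension is exactly $d$. For elliptic curves, where the main conjecture is known, we compute the order of the anticyclotomic fine Selmer group from the Bertolini--Darmon--Prasanna $p$-adic $L$-function.
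\end{abstract}

\tableofcontents

\section{Introduction}

A main conjecture describes an Iwasawa module in codimension one, and so says nothing about a pseudo-null module. The programme begun in \cite{BCG} seeks an analytic description of such a module in the codimension of its support. We carry this out for self-dual families. We start with the notation needed to state the results.

Fix an odd prime $p$. Let $O$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $k$. A bar over a character denotes its reduction modulo $\varpi$. Write the $p$-adic cyclotomic character as $\chi_\cyc=\omega\langle\chi_\cyc\rangle$, where $\omega$ is the Teichm\"uller character. Pontryagin duals are denoted by $(\cdot)^\vee$. The characteristic ideal of a module that is not torsion is taken to be zero. For a finitely generated module $M$ over a Noetherian ring $R$, supported in codimension at least $m$, put
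\[
c_m(M)=\sum_{\mathrm{height}(\q)=m}\bigl(\len_{R_\q}M_\q\bigr)\,\q .
\]

\subsection*{Self-dual characters of CM fields}

Let $K$ be a CM field of degree $2d\ge4$, with maximal real subfield $F$. Fix a complex conjugation $c\in G_F$. Let $K_\ac/K$ be the anticyclotomic $\Z_p^d$-extension and $\Gamma$ its Galois group. Put $\Lambda=O[[\Gamma]]$, and let $\kappa:G_K\to\Lambda^\times$ be the tautological character. Let $\psi:G_K\to O^\times$ be a continuous character, ramified at finitely many primes. We impose the following hypotheses.
\begin{description}
\item[\textsc{Spl}] The prime $p$ splits completely in $K$.
\item[\textsc{SD}] The determinant of $\Ind_K^F\psi$ is $\chi_\cyc$.
\item[\textsc{Loc}] If $w$ is a prime of $K$ that is split over $F$, and if $w\mid p$ or $\psi$ is ramified at $w$, then $\bar\psi|_{G_{K_w}}\ne1$.
\end{description}
Put $\Psi=\psi\kappa^{-1}$. Let $S$ consist of the primes of $F$ above $p$ and the finite primes where $\Ind_K^F\psi$ is ramified. Let $S_K$ be the set of primes of $K$ above $S$. A \emph{CM type} is a set $\Sigma$ of primes of $K$ above $p$ that contains exactly one prime from each conjugate pair. There are $2^d$ of them. For $\Sigma$ a CM type or the empty set, define
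\[
\Sel_\Sigma(\psi)=\ker\Bigl(H^1\bigl(G_{K,S},\Lambda^\vee(\Psi)\bigr)\to\bigoplus_{w\in S_K\setminus\Sigma}H^1\bigl(K_w,\Lambda^\vee(\Psi)\bigr)\Bigr).
\]
Put $X_\Sigma(\psi)=\Sel_\Sigma(\psi)^\vee$. The module $X(\psi)=X_\emptyset(\psi)$ is the dual of the \emph{fine Selmer group}.

We call $\psi$ \emph{classical} if $\psi=\psi_0\langle\chi_\cyc\rangle^{1/2}$, with $\psi_0$ of finite order prime to $p$. In that case $X(\psi)$ is the restriction, to the hyperplane of self-dual characters, of the $\psi_0$-part of the unramified Iwasawa module in $d+1$ variables. See Proposition \ref{prop:classical}.

\subsection{Main result}

The following question combines the problems discussed in Sections 1.1 and 1.4 of \cite{BCG}.

\begin{question}\label{q:main}
Over a CM field of degree greater than two, do the Katz $p$-adic $L$-functions determine the leading cycle of the unramified Iwasawa module, including when its codimension is greater than two?
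\end{question}

Our first theorem answers the algebraic form of this question for self-dual families. It assumes neither a main conjecture nor a pseudo-nullity conjecture.

\begin{Theorem}\label{thm:main}
Suppose that \textsc{Spl}, \textsc{SD} and \textsc{Loc} hold. For each CM type $\Sigma$, there is an element $\theta_\Sigma\in\Lambda$ such that $\Char X_\Sigma(\psi)=(\theta_\Sigma^2)$. Let $J(\psi)$ be the ideal generated by all the $\theta_\Sigma$.
\begin{enumerate}
\item The ideal $J(\psi)$ annihilates $X(\psi)$, and $\Supp X(\psi)=\Supp\Lambda/J(\psi)$.
\item Every prime $\q$ minimal over $J(\psi)$ has height at most $d$. If its height is $d$, then $X(\psi)_\q$ and $\Lambda_\q/J(\psi)_\q$ have the same length.
\item If $J(\psi)$ has height at least $d$, then $X(\psi)$ has no non-zero finite submodule, and
\[
c_d\bigl(X(\psi)\bigr)=c_d\left(\frac{\Lambda}{(\theta_\Sigma:\Sigma\text{ a CM type})}\right).
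\]
\end{enumerate}
\end{Theorem}

The unit ideal has infinite height by convention. Part (2) says that $d$ is the largest codimension that a non-zero $X(\psi)$ can have. The height condition in (3) is thus the analogue of the coprimality of the two $p$-adic $L$-functions in \cite{BCG}.

To pass to the analytic side, let $O^\ur$ be the completion of the maximal unramified extension of $O$, and put $\Lambda^\ur=O^\ur[[\Gamma]]$. Let $\cL_\Sigma\in\Lambda^\ur$ be the restriction to our family of the Katz $p$-adic $L$-function \cite{Katz} attached to the $\Sigma$-ramified Iwasawa module. For classical $\psi$, the main conjecture for CM fields \cite{HT} specializes to the following statement.
\begin{description}
\item[\textsc{MC}] For every CM type $\Sigma$, we have $\Char X_\Sigma(\psi)\cdot\Lambda^\ur=(\cL_\Sigma)$.
\end{description}
See \cite{Hsieh} for results towards this conjecture. For general $\psi$, we normalize $\cL_\Sigma$ by removing the constant Tamagawa factors at the non-split primes where $\psi$ ramifies. This matches our use of locally trivial classes at those primes.

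\begin{Corollary}
Suppose in addition that \textsc{MC} holds. Then each $\cL_\Sigma$ is a square in $\Lambda^\ur$. If the square roots generate an ideal of height at least $d$, then
\[
c_d\bigl(X(\psi)\otimes_\Lambda\Lambda^\ur\bigr)=c_d\left(\frac{\Lambda^\ur}{(\sqrt{\cL_\Sigma}:\Sigma\text{ a CM type})}\right).
\]
\end{Corollary}

\begin{remark}
The proof shows that $\theta_\Sigma\theta_{\Sigma'}=0$ if $\Sigma$ and $\Sigma'$ differ at an odd number of primes of $F$. So at most $2^{d-1}$ generators are non-zero. For $d=2$ the formula therefore involves at most two functions. For $d\ge3$ there may be more functions than the codimension.
\end{remark}

\subsection{Cycles of codimension exactly $d$}

Theorem \ref{thm:main} leads to a second question.

\begin{question}
Does the height of $J(\psi)$ ever equal $d$?
\end{question}

It does, for every $K$ and $p$ satisfying \textsc{Spl}. Call a character $\chi$ of $G_K$ \emph{anticyclotomic} if $\chi^c=\chi^{-1}$.

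\begin{Theorem}\label{thm:examples}
Suppose that \textsc{Spl}, \textsc{SD} and \textsc{Loc} hold. Suppose also that $O$ contains $\mu_p$, that the values of $\bar\psi$ generate $k$, and that $\bar\psi$ is unramified at some prime above $p$. Let $f_1,\dots,f_d$ be any system of parameters of $k[[\Gamma]]$. There are infinitely many anticyclotomic characters $\chi$ of order $p$ such that $\psi\chi$ satisfies \textsc{SD} and \textsc{Loc}, and
\[
X(\psi\chi)/\varpi X(\psi\chi)\cong k[[\Gamma]]/(f_1,\dots,f_d).
\]
For these $\chi$, the ideal $J(\psi\chi)$ has height exactly $d$, the cycle $c_d(X(\psi\chi))$ is non-zero, and $X(\psi\chi)$ is free of finite rank over $O$.

A pair $(O,\psi)$ satisfying all these hypotheses exists whenever $K$ and $p$ satisfy \textsc{Spl}.
\end{Theorem}

\subsection{Fine Selmer groups of elliptic curves}

The method applies to symplectic families of any rank. Here is a case in which the main conjecture is a theorem.

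In this subsection, $K$ is an imaginary quadratic field of odd discriminant $D_K\ne-3$, and $O=\Z_p$. Let $E/\Q$ be an elliptic curve of conductor $N$. Suppose that $p\ge5$ is a prime of good ordinary reduction, that $G_\Q\to\mathrm{Aut}(E[p])$ is surjective, and that every prime dividing $Np$ splits in $K$. Let $R(E/K_\ac)$ be the fine Selmer group of Coates and Sujatha \cite{CS}. Let $\cL\in\Lambda^\ur$ be the $p$-adic $L$-function of Bertolini, Darmon and Prasanna \cite{BDP}, normalized as in \cite{BCS}. Let $\iota$ be the involution induced by inversion on $\Gamma$.

\begin{Theorem}\label{thm:elliptic}
Suppose in addition that $E(\Q_\ell)[p]=0$ for all $\ell\mid Np$. Then $(\cL)=(\theta^2)$ for some $\theta\in\Lambda$. The group $R(E/K_\ac)$ is finite if and only if $\cL$ and $\cL^\iota$ are coprime. In that case,
\[
\#R(E/K_\ac)=\#\frac{\Lambda}{(\theta,\theta^\iota)}=p^{\frac14\len\Lambda^\ur/(\cL,\cL^\iota)}.
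\]
\end{Theorem}

Thus the order is the $p$-part of the resultant of the distinguished polynomials of $\theta$ and $\theta^\iota$.

\subsection{Earlier work and concluding remarks}

For imaginary quadratic fields, the main result of \cite{BCG} equates the codimension two cycle of two Katz $p$-adic $L$-functions with the sum of the cycles of two Iwasawa modules. Lei and Palvannan \cite{LP} proved a general codimension two theorem, for two Selmer conditions that differ in rank one. CM fields of higher degree are studied by Bleher, Chinburg, Greenberg, Kakde, Sharifi and Taylor \cite{Ext}, and by Kataoka \cite{Kat}. Their results relate collections of characteristic ideals to quotients of exterior powers of Iwasawa modules. Theorem \ref{thm:main} concerns the dual fine Selmer group itself and has no correction terms. We know of no earlier formula for its cycle in codimension three or more in terms of the characteristic ideals that occur in main conjectures.

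Our main step is to show that a single alternating matrix presents all the Selmer groups at once. The modules $X_\Sigma(\psi)$ are cokernels of principal submatrices, and $X(\psi)$ is the cokernel of a block of rows. Several ingredients are due to others. The description of a Selmer group as an intersection of Lagrangians is that of Poonen and Rains \cite{PR}. Skew-symmetric structures on a single Selmer complex were developed by Nekov\'a\v r \cite{Nek} and by Mazur and Rubin \cite{MRorg}, and the fact that an individual characteristic ideal is a square belongs to that circle of ideas. We use auxiliary primes as in \cite{MRks}, and twists of order $p$ as in \cite{MRloc}. The Pfaffian ideals that appear were studied by Kustin and Ulrich \cite{KU}.

Three limitations should be kept in mind. We work with self-dual families, and do not compute the leading cycle over the full $\Z_p^{d+1}$-extension. We need \textsc{Spl}, since otherwise the CM types supply only some of the Pfaffians. Finally, the Corollary is conditional on \textsc{MC}, whereas Theorems \ref{thm:main}, \ref{thm:examples} and \ref{thm:elliptic} depend on no conjecture.

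\section{Structure of self-dual Selmer groups}\label{sec:selmer}

In this section $F$ is any number field, and $\Lambda=O[[x_1,\dots,x_r]]$, with maximal ideal $\m$. Let $S$ be a finite set of finite primes containing those above $p$. Let $G_S$ be the Galois group of the maximal extension of $F$ unramified outside $S$ and $\infty$. Let $T$ be a free $\Lambda$-module of rank $2g$, with a continuous action of $G_S$ and a perfect alternating equivariant pairing $T\times T\to\Lambda(1)$. Put
\[
\bar T=T/\m T,\qquad D=T\otimes_\Lambda\Lambda^\vee,\qquad m=g[F:\Q].
\]
Write $F(T)$ for the fixed field of the kernel of the action on $T$. We assume the following.
\begin{description}
\item[(H1)] For $v\mid p$, we have $H^0(F_v,\bar T)=0$.
\item[(H2)] For $v\in S$ with $v\nmid p$, either $H^0(F_v,\bar T)=0$, or $T|_{G_{F_v}}\cong T_v\otimes_O\Lambda$ for an $O$-lattice $T_v$ with $H^0(F_v,T_v)=0$. In the second case, the pairing is a unit multiple of one extended from $T_v$.
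\item[(H3)] We have $H^1(\Gal(F(T)/F),\bar T)=0$.
\end{description}

A \emph{standard quotient} of $\Lambda$ is a ring $A=\Lambda/\fa$, where $\fa=(\varpi^a,x_1^b,\dots,x_r^b)$ with $a,b\ge1$. The field $k$ is an example. A subscript $A$ denotes $-\otimes_\Lambda A$. The ring $A$ is finite and Gorenstein, hence self-injective. We fix an isomorphism $A\cong\Lambda^\vee[\fa]$. It identifies $T_A$ with $D[\fa]$, and $\Hom_A(-,A)$ with Pontryagin duality.

We use local Tate duality, the local Euler characteristic formula and the Poitou--Tate sequence, as in \cite[Chapters VII and VIII]{NSW}. Local duality gives perfect pairings
\[
H^1(F_v,T_A)\times H^1(F_v,T_A)\to A.
\]
They are symmetric, since the pairing on $T$ and the cup product in degree one are both skew-symmetric.

In a free module with a perfect symmetric pairing, a \emph{Lagrangian} is a direct summand equal to its orthogonal complement. A \emph{hyperbolic basis} is a basis $(e_i,e_i')$ with $\langle e_i,e_j\rangle=\langle e'_i,e'_j\rangle=0$ and $\langle e_i,e'_j\rangle=\delta_{ij}$. As $2$ is invertible, any basis $(e_i)$ of a Lagrangian extends to a hyperbolic basis.

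\subsection{Local conditions}

Put $L=\bigoplus_{v\mid p}H^1(F_v,T)$. For $v\in S$ with $v\nmid p$, put
\[
\cF_v=\ker\bigl(H^1(F_v,T_A)\to H^1(F_v,D)\bigr).
\]

\begin{lemma}\label{lem:local}
Let $A=\Lambda/\fa$ be a standard quotient.
\begin{enumerate}
\item If $G=G_{S'}$ with $S'\supset S$ finite, or $G=G_{F_v}$ with $v\mid p$, then $H^1(G,T_A)=H^1(G,D)[\fa]$.
\item The module $L$ is free of rank $2m$, and the local pairings induce a perfect symmetric pairing on it. Moreover,
\[
L_A=\bigoplus_{v\mid p}H^1(F_v,T_A),\qquad L\otimes\Lambda^\vee=\bigoplus_{v\mid p}H^1(F_v,D).
\]
\item Each $\cF_v$ is its own orthogonal complement. In the second case of \textup{(H2)}, it is obtained by extension of scalars from a submodule of $H^1(F_v,T_v/\varpi^a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first terms of a free resolution of $A$ give an exact sequence $0\to D[\fa]\to D\to D^s\to D^{s'}$. By (H1), no submodule of a power of $D$ has non-zero $G$-invariants. Hence both $H^1(G,D[\fa])\to H^1(G,D)$ and $H^1(G,D/D[\fa])\to H^1(G,D^s)$ are injective. This gives (1).

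(2) Let $v\mid p$. By (H1) and duality, $H^0(F_v,\bar T)=H^2(F_v,\bar T)=0$. So the functor $M\mapsto H^1(F_v,T\otimes M)$ is exact on finite $A$-modules. It follows that it is the tensor product with $H^1(F_v,T_A)$, and that this module is free over $A$. The rank is $2g[F_v:\Q_p]$, by the Euler characteristic formula. Now pass to inverse and direct limits.

(3) If $H^0(F_v,\bar T)=0$, then $H^1(F_v,T_A)=0$, by duality and the Euler characteristic formula. Suppose that we are in the other case, and put $V_v=T_v[1/p]$. The same two results show that all the cohomology of $V_v$ vanishes. So $H^1(F_v,V_v/T_v)=H^2(F_v,T_v)$, and hence
\[
\cF':=\ker\bigl(H^1(F_v,T_v/\varpi^a)\to H^1(F_v,V_v/T_v)\bigr)=\mathrm{im}\bigl(H^1(F_v,T_v)\to H^1(F_v,T_v/\varpi^a)\bigr).
\]
This kernel and this image are orthogonal complements, by duality. The $O$-module $\Lambda^\vee$ is a direct sum of copies of $O[1/p]/O$, indexed by the monomials in the $x_i$. Its submodule $\Lambda^\vee[\fa]$ is the $\varpi^a$-torsion of finitely many of the summands. Therefore $\cF_v=\cF'\otimes_{O/\varpi^a}A$, which proves (3).
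\end{proof}

For a direct summand $W$ of $L$, let $\Sel_W$ be the group of classes in $H^1(G_S,D)$ that vanish at all $v\in S$ with $v\nmid p$, and whose image in $L\otimes\Lambda^\vee$ lies in $W\otimes\Lambda^\vee$. Put $X_W=\Sel_W^\vee$. This is a finitely generated $\Lambda$-module, by Lemma \ref{lem:local}(1). The fine Selmer group is $\Sel_0$.

\subsection{Auxiliary primes}

Fix a standard quotient $A=\Lambda/\fa$. For a finite set $Q$ of finite primes outside $S$, put
\[
H_Q=L_A\oplus\bigoplus_{v\in Q}H^1(F_v,T_A),\qquad U_Q=\bigoplus_{v\in Q}H^1_\ur(F_v,T_A).
\]
Let $M_Q\subset H^1(G_{S\cup Q},T_A)$ consist of the classes that lie in $\cF_v$ at every $v\in S$ with $v\nmid p$.

\begin{lemma}\label{lem:PT}
The image of $M_Q$ in $H_Q$ is its own orthogonal complement. If $M_Q\to H_Q$ is injective, then for every submodule $W'\subset H_Q$,
\[
(M_Q\cap W')^\vee\cong H_Q/(M_Q+W'^\perp).
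\]
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the image of $H^1(G_{S\cup Q},T_A)$ in the sum of the local cohomology groups at $S\cup Q$. By Poitou--Tate duality, $\mathcal G^\perp=\mathcal G$. The infinite places do not contribute, because $p$ is odd. Put $\cF=\bigoplus\cF_v$. By Lemma \ref{lem:local}(3), the module
\[
\bigl(\mathcal G\cap(H_Q\oplus\cF)\bigr)+\cF=(\mathcal G+\cF)\cap(H_Q\oplus\cF)
\]
is its own orthogonal complement. Dividing by $\cF$ gives the first assertion. The second follows by taking the orthogonal complement of $M_Q\cap W'$.
\end{proof}

Call $Q$ \emph{sufficient} if its primes split completely in $F(T_A)$, and $\Sel_0[\m]$ injects into $\bigoplus_{v\in Q}H^1(F_v,\bar T)$. For $v$ in such a set, $H^1(F_v,T_A)=\Hom(F_v^\times,T_A)$ is free of rank $4g$, and its unramified part is a Lagrangian.

\begin{proposition}\label{prop:aux}
There is a sufficient set with at most $\dim_k\Sel_0[\m]$ elements. For any sufficient set $Q$, the module $M_Q$ maps isomorphically onto a Lagrangian of $H_Q$. For every direct summand $W\subset L$, we then have
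\begin{equation}\label{eq:XW}
X_W\otimes A\cong H_Q/\bigl(M_Q+(W^\perp)_A+U_Q\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By (H3) and inflation-restriction, a non-zero class in $H^1(G_S,\bar T)$ restricts to a non-zero homomorphism on $G_{F(T_A)}$. By the Chebotarev density theorem, it is locally non-zero at infinitely many primes that split completely in $F(T_A)$. Choosing primes one at a time gives the first assertion.

Let $Q$ be sufficient, and let $2n$ be the rank of $H_Q$. By Lemma \ref{lem:local}(1), $M_Q[\m]$ is the module $M_Q$ for the standard quotient $k$. Suppose that a class in $M_Q[\m]$ vanishes in $H_Q$. For $v\in Q$, the map $H^1(F_v,\bar T)\to H^1(F_v,T_A)$ is injective, since $G_{F_v}$ acts trivially. So the class is an element of $\Sel_0[\m]$ that is trivial at $Q$, and is therefore zero. Hence $M_Q\to H_Q$ is injective.

Lemma \ref{lem:PT}, applied to $A$ and to $k$, now gives
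\[
\len M_Q=n\len A,\qquad\dim_kM_Q[\m]=n.
\]
By the second equality, the injective hull of $M_Q$ is $A^n$. By the first, $M_Q\cong A^n$. It is then injective, hence a direct summand of $H_Q$. Finally, $\Sel_W[\fa]=M_Q\cap(W_A\oplus U_Q)$, so \eqref{eq:XW} follows from Lemma \ref{lem:PT}.
\end{proof}

\subsection{A simultaneous alternating presentation}

Suppose that $L$ has a hyperbolic basis $(e_i,e_i')$, indexed by $[m]=\{1,\dots,m\}$. For $I\subset[m]$, let $W_I$ be the Lagrangian spanned by the $e_i$ with $i\in I$ and the $e'_i$ with $i\notin I$. For a matrix $B$, write $B_{P,P'}$ for the submatrix with rows in $P$ and columns in $P'$, and put $B_P=B_{P,P}$. The cokernel of a matrix is the quotient by the span of its columns. The symbol $\triangle$ denotes symmetric difference.

\begin{theorem}\label{thm:presentation}
There are a finite set $P$, a subset $I_0\subset[m]$, and an alternating matrix $B$ over $\Lambda$ indexed by $P\sqcup[m]$, such that
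\[
X_0\cong\coker B_{P,\,P\cup[m]},\qquad X_{W_I}\cong\coker B_{P\cup(I\triangle I_0)}\quad\text{for all }I\subset[m].
\]
\end{theorem}

\begin{proof}
We first prove the statement after tensoring with a standard quotient $A$. Choose $Q$ as in the first assertion of Proposition \ref{prop:aux}. Extend the given basis to a hyperbolic basis of $H_Q$, in such a way that the new vectors $e_i$ span $U_Q$.

We claim that $M_Q$ has a complement spanned by one vector from each pair $\{e_i,e_i'\}$. By Nakayama's lemma we may work modulo $\m$. Choose a minimal set $C$ of indices such that $M_Q$, all the $e_i'$, and the $e_i$ with $i\in C$ together span the whole space. Suppose that
\[
x=\sum_{i\in C}a_ie_i+\sum_{i\notin C}b_ie_i'
\]
lies in $M_Q$. By minimality, all the $a_i$ vanish. So $x$ is orthogonal to $M_Q$, to all the $e_i'$, and to the $e_i$ with $i\in C$. Thus $x=0$, and the claim follows by counting dimensions.

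Rename each pair as $\{u_i,u_i'\}$, so that the $u_i'$ span this complement. Then $M_Q$ has a basis of the form
\[
u_j+\sum_i\tilde B_{ij}u_i'.
\]
The matrix $\tilde B$ is alternating, since $M_Q$ is isotropic and $2$ is invertible. The quotient $H_Q/M_Q$ is free on the $u_i'$, and the image of $u_j$ is minus the $j$-th column of $\tilde B$.

Let $P$ be the set of new indices with $u_i\in U_Q$. Let $I_0$ be the set of $i\in[m]$ with $u_i=e_i'$. Then $(W_I)_A\oplus U_Q$ is spanned by the $u_i$ with $i\in P\cup(I\triangle I_0)$, and the $u_i'$ for all other $i$. Likewise, $L_A\oplus U_Q$ is spanned by the $u_i$ with $i\in P\cup[m]$, and the $u_i'$ with $i\notin P$. By \eqref{eq:XW}, the matrix $B=\tilde B_{P\cup[m]}$ has the required properties over $A$.

The size of $P$ is at most $2g\dim_k\Sel_0[\m]$, independently of $A$. Put $A_n=\Lambda/(\varpi^n,x_1^n,\dots,x_r^n)$. Consider all the solutions over $A_n$ that satisfy this bound, each consisting of $|P|$, $I_0$, $B$ and the isomorphisms. They form a finite non-empty set, and these sets form an inverse system under reduction. Its inverse limit is non-empty, and any element of it is a solution over $\Lambda$.
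\end{proof}

\section{Almost alternating matrices}\label{sec:algebra}

Let $R$ be a regular local ring and let $m\ge2$. Let $B$ be an alternating matrix over $R$ indexed by $P\sqcup[m]$, and put $t=|P|$. Define
\[
X=\coker B_{P,\,P\cup[m]},\qquad J=\bigl(\Pf B_{P\cup I}:I\subset[m]\bigr).
\]
A Pfaffian of odd size is $0$, and the empty Pfaffian is $1$.

\begin{theorem}\label{thm:algebra}
\begin{enumerate}
\item We have $JX=0$ and $\Supp X=\Supp R/J$.
\item Every prime $\q$ minimal over $J$ has height at most $m$. If its height is $m$, then $\len X_\q=\len R_\q/J_\q$.
\item If $J$ has height at least $m$, then $X$ has projective dimension at most $m$.
\end{enumerate}
\end{theorem}

Resolutions of such modules and ideals were constructed by Kustin and Ulrich \cite{KU}. We give a direct proof of what we need, using the geometric method of Kempf, Lascoux and Weyman \cite{Wey}. The case $t=0$ is trivial, so assume that $t\ge1$. Write $B_{P,P\cup[m]}=[C\ \ Y]$, where $C=B_P$.

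\begin{proof}[Proof of Theorem \ref{thm:algebra}(1)]
This part holds over any commutative ring. The Pfaffian adjugate identity shows that $\Pf B_{P\cup I}$ kills $\coker B_{P\cup I}$. This cokernel surjects onto $X$, so $JX=0$.

It remains to show that, over a field, some $B_{P\cup I}$ is invertible if $[C\ \ Y]$ has rank $t$. Choose $I$ so that the columns $Y_I$ form a basis of a complement to the image of $C$. Let $(x,y)$ be in the kernel of $B_{P\cup I}$. Then $Cx+Y_Iy=0$, so $y=0$ and $Cx=0$. The remaining rows give $Y_I^{\mathsf t}x=0$. Thus $x^{\mathsf t}[C\ \ Y_I]=0$, and so $x=0$.
\end{proof}

The ideal $J$ does not depend on the block $B_{[m]}$. Indeed, the principal Pfaffians of $B$ are the coefficients of $\prod_{i<j}(1+B_{ij}\,u_i\wedge u_j)$ in the exterior algebra on generators $u_i$. Order $P$ before $[m]$. The part divisible by $\bigwedge_{i\in P}u_i$ defines an element of $\bigwedge R^m$ whose coordinates generate $J$. The factors with $i,j\in[m]$ multiply this element by a unit of $\bigwedge R^m$, which does not change the ideal of its coordinates. We may therefore assume that $B_{[m]}=0$.

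\subsection{The generic case}

Let $\bR$ be the polynomial ring over $R$ in variables $c_{ij}$, for $1\le i<j\le t$, and $y_{il}$, for $1\le i\le t$ and $1\le l\le m$. Give these variables the bidegrees $(1,0)$ and $(0,1)$ respectively. In this subsection $C$ and $Y$ are the generic matrices. Let $\cX$ and $\cJ$ be the corresponding module and ideal.

\begin{proposition}\label{prop:generic}
The ideal $\cJ$ is prime, and $\cX$ has rank one over $\bR/\cJ$. Both $\bR/\cJ$ and $\cX$ have finite free resolutions over $\bR$ of length at most $m$.
\end{proposition}

\begin{proof}
\emph{A Koszul complex.} Put $n=t-1$. Let $z=(z_1,\dots,z_t)$ be homogeneous coordinates on $\mathbb P^n_\bR$, and let $\mathcal Q=\cO^t/\cO(-1)$. Since $z^{\mathsf t}Cz=0$, the row $z^{\mathsf t}[C\ \ Y]$ defines a map
\[
(\mathcal Q\oplus\cO^m)(-1)\to\cO.
\]
Let $Z$ be its zero scheme. On the chart $z_1=1$, the $n+m$ equations of $Z$ express the variables $c_{1j}$ and $y_{1l}$ in terms of the others. The other charts are similar. So $Z$ is a vector bundle over $\mathbb P^n_R$, and is integral. Moreover, the Koszul complex $\mathcal K_\bullet$ of the map resolves $\cO_Z$. By Theorem \ref{thm:algebra}(1), the image of $Z$ in $\operatorname{Spec}\bR$ is $\Supp\cX=\Supp\bR/\cJ$.

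Let $q\in\{0,1\}$. Since $\bigwedge^a\mathcal Q\cong\Omega^{n-a}(t-a)$, we have
\[
\mathcal K_j(q)=\bigoplus_{a+b=j}\Omega^{n-a}(t-2a-b+q)^{\oplus\binom mb},\qquad0\le a\le n,\quad0\le b\le m.
\]
The summand indexed by $(a,b)$ is placed in bidegree $(a,b)$.

We use Bott's formula, which is valid over any base \cite[Th\'eor\`eme 1.1]{Del}. It says that $H^i(\mathbb P^n,\Omega^s(e))$ is free, and vanishes outside three cases: $i=0$ and $e>s$; $i=s$ and $e=0$, when it has rank one; $i=n$ and $e<s-n$. So the summand indexed by $(a,b)$ has cohomology only as follows.
\[
\begin{array}{c|c|c}
\text{condition}&i&j-i\\\hline
a+b\le q&0&\text{between }0\text{ and }q\\
2a+b=t+q&n-a&q+1\\
a+b>t+q&n&\text{between }q+2\text{ and }m
\end{array}
\]
Each $R\Gamma(\mathcal K_j(q))$ has free cohomology, so it is the direct sum of its shifted cohomology modules. Taking iterated cones, we represent $R\Gamma(\cO_Z(q))$ by a bigraded complex of finite free modules $\mathbf F^{(q)}_\bullet$, with
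\[
\mathbf F^{(q)}_h=\bigoplus_{j-i=h}H^i(\mathcal K_j(q)).
\]
As $m\ge2\ge q+1$, this complex lies in homological degrees $0,\dots,m$. A sheaf has no cohomology in negative degrees. Hence $\mathbf F^{(q)}_\bullet$ is a free resolution of $H^0(\cO_Z(q))$.

\emph{The case $q=1$.} The terms in degrees $0$ and $1$ are $H^0(\cO(1))=\bR^t$ and $H^0(\mathcal Q)\oplus\bR^m$. The map $\bR^t\to H^0(\mathcal Q)$ is surjective, and the image of the differential is the span of the columns of $[C\ \ Y]$. So $\mathbf F^{(1)}_\bullet$ resolves $\cX$.

\emph{The case $q=0$.} Here $\mathbf F^{(0)}_0=\bR$. So $H^0(\cO_Z)=\bR/\mathfrak P$ for some ideal $\mathfrak P$, which is prime because $Z$ is integral. Its zero set is the image of $Z$, so $\cJ\subset\mathfrak P$. By the middle row of the table, $\mathfrak P$ is generated by $\binom mb$ elements of bidegree $((t-b)/2,b)$, for each $b\le\min(t,m)$ with $b\equiv t\pmod2$. No two of these bidegrees are comparable. Hence the part of $\mathfrak P$ in such a bidegree is generated over $R$ by $\binom mb$ elements.

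This part contains the $\binom mb$ Pfaffians with $|I|=b$. They are non-zero, have coefficients $\pm1$, and involve disjoint sets of monomials. So they span a free direct summand of the $R$-module $\bR$, of rank $\binom mb$. Project the given part of $\mathfrak P$ onto this summand. A surjection from a module with $\binom mb$ generators onto a free module of that rank is an isomorphism. Therefore the Pfaffians span this part, and $\mathfrak P=\cJ$.

\emph{The rank.} The rank of $\cX$ over $\bR/\cJ$ is positive, because of its support. By semicontinuity, it suffices to find one point where $[C\ \ Y]$ has rank $t-1$. For $t$ odd, take $C$ of rank $t-1$ and $Y=0$. For $t$ even, take $C$ of rank $t-2$, and let $Y$ have a single non-zero column, outside the image of $C$.
\end{proof}

\subsection{Specialization}

\begin{proof}[Proof of Theorem \ref{thm:algebra}(2) and (3)]
Let $\bR\to R$ send the variables to the entries of $B$. Its kernel is generated by a regular sequence $\mathbf s$, whose length $\nu$ is the number of variables.

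Suppose that $J$ has height at least $m$. The complexes $\mathbf F^{(q)}_\bullet\otimes_\bR R$ have length at most $m$. They are split exact at the primes not containing $J$, and $R$ has depth at least $m$ at all other primes. By the acyclicity lemma of Peskine and Szpiro \cite[Lemme I.1.8]{PS}, they are resolutions. This proves (3). It also shows that
\begin{equation}\label{eq:tor}
\operatorname{Tor}^\bR_i(\cX,R)=\operatorname{Tor}^\bR_i(\bR/\cJ,R)=0\qquad(i>0).
\end{equation}

For (2), replace $R$ by $R_\q$. Let $\mathfrak n\subset\bR$ be the preimage of the maximal ideal. The quotient of $(\bR/\cJ)_{\mathfrak n}$ by $\mathbf s$ is $R/J$, which is non-zero and of finite length. So $\dim(\bR/\cJ)_{\mathfrak n}\le\nu$. By Proposition \ref{prop:generic}, the ideal $\cJ$ has grade, and hence height, at most $m$. Therefore
\[
\dim R+\nu-m\le\dim(\bR/\cJ)_{\mathfrak n}\le\nu,
\]
which gives $\dim R\le m$.

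Suppose that $\dim R=m$. Since $\cX$ has rank one, there is an injection $\bR/\cJ\to\cX$ whose cokernel has dimension less than $\nu$ at $\mathfrak n$. The Euler characteristic of Koszul homology with respect to $\mathbf s$ is additive, and it vanishes on modules of dimension less than $\nu$ \cite[Chapter IV, A.3]{SerreLA}. So it takes the same value on $\cX_{\mathfrak n}$ and $(\bR/\cJ)_{\mathfrak n}$. By \eqref{eq:tor}, these two values are $\len X$ and $\len R/J$.
\end{proof}

\begin{remark}
The condition $m\ge2$ is necessary. Take $m=1$, $t=2$ and $Y=0$ over a discrete valuation ring. Then $X\cong(R/J)^2$.
\end{remark}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:elliptic}}

\subsection{CM fields}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=\Ind_K^F\Lambda(\Psi)$. The transfer $G_F^{\mathrm{ab}}\to\Gamma$ takes values in the $c$-invariants of $\Gamma$, so it is trivial. By \textsc{SD}, the determinant therefore gives a perfect alternating pairing $T\times T\to\Lambda(1)$. We have $g=1$ and $m=d$.

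The hypothesis \textsc{Loc} gives (H1), and it gives (H2) at the split primes. Let $v\in S$ be non-split, and let $w$ be the prime above it. The decomposition group of $v$ in $\Gal(K_\ac/F)$ has inertia subgroup of order at most two. This subgroup is normal, hence central, so the decomposition group is abelian. It contains an element that acts on $\Gamma$ by inversion, so it meets $\Gamma$ trivially. Thus $T|_{G_{F_v}}=(\Ind_{K_w}^{F_v}\psi)\otimes_O\Lambda$. The restriction of $\psi$ to $G_{K_w}$ is non-trivial by \textsc{SD}, since $\chi_\cyc$ has infinite order on $G_{F_v}$. This proves (H2).

The group $\Gal(F(T)/K)$ is abelian, and it acts on $\bar T$ through the non-trivial characters $\bar\psi$ and $\bar\psi^c$. So its cohomology with coefficients in $\bar T$ vanishes. It has index two in $\Gal(F(T)/F)$, and (H3) follows.

By \textsc{Spl}, we have $L=\bigoplus_{w\mid p}H^1(K_w,\Lambda(\Psi))$, and each summand is free of rank one. The summand at $w$ is isotropic, because it comes from an isotropic line in $T$. It pairs perfectly with the summand at the conjugate prime. So $L$ has a hyperbolic basis consisting of generators of these summands. The Lagrangians $W_I$ then correspond exactly to the CM types. By Shapiro's lemma, the modules $X_{W_I}$ are the modules $X_\Sigma(\psi)$, and $X_0=X(\psi)$.

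Let $B$ be given by Theorem \ref{thm:presentation}. If $\Sigma$ corresponds to $I$, put $\theta_\Sigma=\Pf B_{P\cup(I\triangle I_0)}$. The module $X_\Sigma(\psi)$ is presented by a square matrix of determinant $\theta_\Sigma^2$, so its characteristic ideal is $(\theta_\Sigma^2)$. As $\Sigma$ varies, $I\triangle I_0$ runs over all subsets of $[d]$. Thus $J(\psi)$ and $X(\psi)$ are the ideal and the module of Section \ref{sec:algebra}.

Parts (1) and (2), and the equality of cycles in (3), now follow from Theorem \ref{thm:algebra}. In (3), the module $X(\psi)$ has projective dimension at most $d$ over a regular local ring of dimension $d+1$. By the Auslander--Buchsbaum formula, it has no non-zero finite submodule.
\end{proof}

\begin{proof}[Proof of the Corollary]
Every unit of $\Lambda^\ur$ is a square, by Hensel's lemma. So \textsc{MC} gives a square root of $\cL_\Sigma$ that is a unit multiple of $\theta_\Sigma$. Apply Theorem \ref{thm:algebra} to the same matrix $B$ over $\Lambda^\ur$.
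\end{proof}

We now describe $X(\psi)$ in terms of class groups. Suppose that $\psi=\psi_0\langle\chi_\cyc\rangle^{1/2}$ is classical. Let $K_\infty$ be the compositum of $K_\ac$, the cyclotomic $\Z_p$-extension of $K$, and the field cut out by $\psi_0$. Write $\mathcal G=\Gal(K_\infty/K)=\Delta\times\Gamma_\cyc\times\Gamma$, and let $\gamma$ be a topological generator of $\Gamma_\cyc$. Let $X_\infty$ be the Galois group of the maximal unramified abelian pro-$p$ extension of $K_\infty$. Put $X_\infty^{\psi_0}=X_\infty\otimes_{\Z_p[\Delta],\psi_0}O$.

\begin{proposition}\label{prop:classical}
We have $X(\psi)\cong X_\infty^{\psi_0}/\bigl(\gamma-\langle\chi_\cyc\rangle(\gamma)^{1/2}\bigr)X_\infty^{\psi_0}$.
\end{proposition}

\begin{proof}
Let $w\in S_K$ with $w\nmid p$. Then $\psi_0$ is ramified at $w$. This is clear if $w$ is unramified over $F$, and otherwise it follows from the fact that $\det\Ind_K^F\psi$ is unramified away from $p$. Together with \textsc{Loc}, this shows that $\bar\psi$ is non-trivial on the decomposition group $\mathcal G_w$ for every $w\in S_K$. So the abelian groups $\mathcal G$ and $\mathcal G_w$ have no cohomology with coefficients in $\Lambda^\vee(\Psi)$.

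By inflation-restriction, $\Sel_\emptyset(\psi)$ is the group of equivariant homomorphisms $G_{K_\infty}\to\Lambda^\vee(\Psi)$ that are unramified everywhere and locally trivial above $S_K$. The second condition follows from the first, because an equivariant unramified local homomorphism takes values in the $\mathcal G_w$-invariants. So $\Sel_\emptyset(\psi)=\Hom_{\mathcal G}(X_\infty,\Lambda^\vee(\Psi))$. Now take Pontryagin duals.
\end{proof}

\subsection{Elliptic curves}

\begin{proof}[Proof of Theorem \ref{thm:elliptic}]
Take $F=\Q$ and $T=T_pE\otimes\Ind_K^\Q\Lambda(\kappa^{-1})$. Let $S$ be the set of primes dividing $NpD_K$. The second factor of $T$ has an invariant perfect symmetric pairing, for which its two $G_K$-stable summands are isotropic. Its product with the Weil pairing makes $T$ symplectic. Here $g=m=2$.

The assumption on $E(\Q_\ell)[p]$ gives (H1), and it gives (H2) at the primes dividing $N$. At a prime $w\mid D_K$, the character $\kappa$ is trivial, by the argument given above. Also $H^0(K_w,T_pE)=0$. So (H2) holds. The image of $G_\Q$ on $T_pE$ contains $\mathrm{SL}_2(\Z_p)$ by \cite[IV.3.4, Lemma 3]{SerreAb}. This group is topologically perfect and $\Gal(K_\ac/\Q)$ is metabelian. So some element of $G_{K_\ac}$ acts on $T$ as $-1$, which gives (H3).

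Write $p=\p\bar\p$. Then $L=L_\p\oplus L_{\bar\p}$ is a sum of two Lagrangians. Choose a hyperbolic basis with $W_{\{1,2\}}=L_\p$ and $W_\emptyset=L_{\bar\p}$. By Shapiro's lemma, $\Sel_0=R(E/K_\ac)$. The modules $X_{L_\p}$ and $X_{L_{\bar\p}}$ are dual to the Selmer groups that are unrestricted above one of $\p,\bar\p$ and trivial above the other. Unramified and trivial conditions agree above $p$, by (H1). Complex conjugation interchanges these two modules, semilinearly with respect to $\iota$.

Under our hypotheses, Burungale, Castella and Skinner \cite[Theorem 1.2.4(b)]{BCS} prove that one of these modules is torsion, and that $\cL$ generates its characteristic ideal over $\Lambda^\ur$. Hence the two Pfaffians attached to them by Theorem \ref{thm:presentation} are non-zero. Up to units they are $\theta$ and $\theta^\iota$, where $(\theta^2)=(\cL)$. The other two Pfaffians have odd size and vanish. So $J=(\theta,\theta^\iota)$.

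By Theorem \ref{thm:algebra}, the module $X_0$ is finite exactly when $\Lambda/J$ is, and then the two have the same order. In that case either $\theta$ is a unit or $\theta,\theta^\iota$ is a regular sequence. Squaring both elements therefore multiplies the length of the quotient by four.
\end{proof}

\section{Proof of Theorem \ref{thm:examples}}

Keep the hypotheses of Theorem \ref{thm:examples}. Put $\Omega=k[[\Gamma]]$ and $\mathfrak f=(f_1,\dots,f_d)$. Choose a standard quotient $A=\Lambda/(\varpi,x_1^b,\dots,x_d^b)=\Omega/\mathfrak b$, with $b$ so large that $\mathfrak b\subset\m\mathfrak f$. Let $T=\Ind_K^F\Lambda(\Psi)$. Twisting by a character of order $p$ does not change $T_A$. We shall use such twists to change the local conditions.

\subsection{Twisting primes}

Let $V$ be the part on which $c$ acts by $-1$ of the finite group
\[
\{\alpha\in K^\times:(\alpha)\text{ is the }p\text{-th power of an ideal}\}/K^{\times p}.
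\]
The field $F(T_A)$ contains $K(\mu_p)$. Put $F'=F(T_A)(V^{1/p})$, a finite Galois extension of $F$. Call a prime $v\notin S$ of $F$ \emph{good} if it is unramified in $F'$ and its Frobenius in $\Gal(F'/F)$ is conjugate to $c$.

A good prime $v$ is inert in $K$, and its norm satisfies $Nv\equiv-1\pmod p$. The prime $w$ of $K$ above it splits completely in $F'$. Hence
\[
H^1(F_v,T_A)=\Hom(G_{K_w},A)
\]
is free of rank two. Its unramified part $U_v$ is a Lagrangian, which we identify with $A$ by evaluating at Frobenius. Let $U_v'$ be a complementary Lagrangian. An isotropic vector that is non-zero modulo $\m$ lies in $U_v$ or in $U_v'$. Indeed, the product of its two coordinates is zero, and one of them is a unit.

\begin{lemma}\label{lem:twist}
For each good prime $v$, there is an anticyclotomic character $\chi_v$ of order $p$ ramified exactly at $w$. Let $Q$ be a finite set of good primes, and put $\psi_Q=\psi\prod_{v\in Q}\chi_v$. Then $\psi_Q$ satisfies \textsc{SD} and \textsc{Loc}. Its local conditions $\cF_v\subset H^1(F_v,T_A)$ agree with those of $\psi$ at the primes of $S$ not above $p$, and equal $U_v'$ for $v\in Q$.
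\end{lemma}

\begin{proof}
Consider the ray class group of $K$ of conductor $w$, modulo $p$-th powers. The inertia group at $w$ is the image of $(\cO_K/w)^\times\otimes\Z/p$. This last group has order $p$, and $c$ acts on it by $Nv\equiv-1$. The kernel of the map is therefore the image of $V$. That image is trivial, because $w$ splits completely in $F'$. So some character of the minus part is non-trivial on inertia. This is $\chi_v$.

An anticyclotomic character of odd order is trivial on the image of the transfer, so \textsc{SD} holds for $\psi_Q$. The hypothesis \textsc{Loc} is unchanged. The characters $\chi_v$ are locally trivial at the non-split primes in $S_K$, by the argument used for $\kappa$. At the split primes of $S$ not above $p$, the local cohomology is zero. This proves the assertion about $S$.

Let $v\in Q$, and let $\zeta\in O$ be a primitive $p$-th root of unity. By \textsc{SD}, we have $\psi(\mathrm{Frob}_w)=-Nv\equiv1\pmod p$. So $\psi_Q\equiv1\pmod{\zeta-1}$ on $G_{K_w}$. The map
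\[
\sigma\mapsto\frac{\psi_Q(\sigma)-1}{\zeta-1}\bmod\varpi
\]
is a ramified homomorphism $G_{K_w}\to k$. It becomes a coboundary in $(O[1/p]/O)(\psi_Q)$. By Lemma \ref{lem:local}(3), the module $\cF_v$ is thus a Lagrangian different from $U_v$. So it equals $U_v'$.
\end{proof}

\begin{lemma}\label{lem:cheb}
Let $A'$ be $A$ or $k$. Suppose that $\xi_1,\dots,\xi_s\in H^1(K,A'(\Psi))$ are linearly independent over $A'$. For any $(a_i)\in A'^s$, there are infinitely many good primes at which the $\xi_i$ are unramified and $\xi_i(\mathrm{Frob}_w)=a_i$ for all $i$, for a suitable choice of decomposition group.
\end{lemma}

\begin{proof}
The abelian group $\Gal(F(T_A)/K)$ has no cohomology with coefficients in $A'(\Psi)$, since $\bar\psi\ne1$. By Kummer theory, $G_K$ acts on $\Gal(F'/F(T_A))$ through $\bar\omega$. We have $\bar\psi\ne\bar\omega$, since $\bar\psi\bar\psi^c=\bar\omega$. So there is no non-zero equivariant homomorphism from this group to $A'(\Psi)$. It follows that restriction to $G_{F'}$ is injective on $H^1(K,A'(\Psi))$.

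Consider the $G_K$-equivariant homomorphism $\xi=(\xi_i):G_{F'}\to A'(\Psi)^s$. The values of $\Psi$ generate the ring $A'$. Indeed, $\bar\psi$ has order prime to $p$ and its values generate $k$, while $\kappa$ maps onto the pro-$p$ group $\Gamma$. So the image of $\xi$ is an $A'$-submodule. If it were proper, a non-zero linear form would vanish on it, because $A'$ is self-injective. That would be a linear relation among the $\xi_i$. Hence $\xi$ is surjective.

Put $\xi'(\sigma)=\xi(c\sigma c^{-1})$. This is an equivariant surjection onto $A'(\Psi^c)^s$. Choose a prime above $p$ where $\bar\psi$ is unramified. Its inertia group acts trivially on the composition factors of the target of $\xi$. It acts through $\bar\omega\ne1$ on those of the target of $\xi'$. So the two targets have no common $\mathbb F_p[G_K]$-composition factor, and $(\xi,\xi')$ is surjective.

Choose $\sigma\in G_{F'}$ with $\xi(\sigma)=(a_i)$ and $\xi'(\sigma)=0$. The field cut out by $(\xi,\xi')$ is Galois over $F$. By the Chebotarev density theorem, infinitely many primes of $F$ have Frobenius $c\sigma$ in it. Those outside $S$ are good. For them, $\mathrm{Frob}_w=(c\sigma c^{-1})\sigma$, and so $\xi(\mathrm{Frob}_w)=(a_i)$.
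\end{proof}

\subsection{Construction of the twists}

Fix a CM type $\Sigma$, and let $W\subset L_A$ be the corresponding Lagrangian. For a finite set $Q$ of good primes, let $\cS_Q\subset H^1(G_{S\cup Q},T_A)$ consist of the classes that satisfy the local conditions of $\psi_Q$ away from $p$. By Lemma \ref{lem:local}, $\cS_Q$ is the module $M_\emptyset$ of Section \ref{sec:selmer} for the character $\psi_Q$.

\emph{Step 1: there is a set $Q$ with $\Sel_\Sigma(\psi_Q)=0$.} Suppose that $\Sel_\Sigma(\psi_Q)[\m]\ne0$. We work with coefficients in $k$, and use the same notation $U_v$, $U'_v$ for the two isotropic lines. By Lemma \ref{lem:cheb}, there is a good prime $v\notin Q$ at which this group has non-zero localization. Remove the local condition at $v$. By global reciprocity, the image of the enlarged group in $H^1(F_v,\bar T)$ is isotropic. It contains $U_v$, so it equals $U_v$. The enlarged group is therefore the original one. By Lemma \ref{lem:twist}, $\Sel_\Sigma(\psi_{Q\cup\{v\}})[\m]$ is the kernel of localization at $v$ on $\Sel_\Sigma(\psi_Q)[\m]$. The dimension has dropped by one, and we conclude by induction.

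\emph{Step 2: one more prime.} Fix $Q$ as in Step 1. The fine Selmer group of $\psi_Q$ vanishes, so the empty set is sufficient for $\psi_Q$. By Proposition \ref{prop:aux}, $\cS_Q$ is a Lagrangian of $L_A$. It meets $W$ trivially, so $L_A=\cS_Q\oplus W$. Let $\xi_1,\dots,\xi_d$ be a basis of $\cS_Q$. By Lemma \ref{lem:cheb}, there are infinitely many good primes $v\notin Q$ with $\xi_i(\mathrm{Frob}_w)=f_i$ in $A$. Take any of them, and put $X=X(\psi_{Q\cup\{v\}})$.

Let $M\supset\cS_Q$ be obtained by removing the local condition at $v$. Put $H=L_A\oplus U_v\oplus U_v'$. The map $M\to H$ is injective, because its kernel lies in the fine Selmer group of $\psi_Q$. Lemmas \ref{lem:PT} and \ref{lem:twist} give
\[
\len M=(d+1)\len A,\qquad X\otimes A\cong(M\cap U_v')^\vee\cong H/(M+L_A+U_v').
\]
Since $L_A=\cS_Q\oplus W$, we have $M=\cS_Q\oplus M'$, where $M'=M\cap(W\oplus U_v\oplus U_v')$. The projection $M'\to U_v'$ is injective, because $\Sel_\Sigma(\psi_Q)=0$. By comparing lengths, it is bijective.

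Both $M$ and $W$ are isotropic. So the component at $v$ of a generator of $M'$ is isotropic. Its $U_v'$-coordinate is a unit, so it lies in $U_v'$. Hence $M'$ maps to zero in $H/(L_A+U_v')=U_v=A$. The image of $\cS_Q$ there is generated by the $f_i$. We conclude that
\[
X\otimes A\cong A/\mathfrak fA.
\]

In particular $X$ is cyclic, say $X/\varpi X=\Omega/\mathfrak c$, and $\mathfrak c+\mathfrak b=\mathfrak f$. Since $\mathfrak b\subset\m\mathfrak f$, Nakayama's lemma gives $\mathfrak c=\mathfrak f$. So $X$ is non-zero and finitely generated over $O$. Its support has codimension at least $d$. By Theorem \ref{thm:main}, the codimension is exactly $d$, and $X$ has no non-zero finite submodule. Hence $X$ is free over $O$. Different primes $v$ give different characters $\chi=\psi_{Q\cup\{v\}}/\psi$.

\subsection{Existence of the initial character}

It remains to prove the last sentence of Theorem \ref{thm:examples}. Let $\varepsilon$ be the quadratic character of $K/F$. View $\eta=\varepsilon\omega$ as a Hecke character of $F$. It is trivial on $F_\infty^\times$. Choose a $c$-stable open subgroup $\mathcal U\subset\hat\cO_K^\times$ that contains no non-trivial root of unity of $K$, and such that $\eta$ is trivial on $\mathcal U\cap\hat\cO_F^\times$.

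Suppose that an idele $x$ of $F$ equals $\alpha uz$, with $\alpha\in K^\times$, $u\in\mathcal U$ and $z\in(K\otimes\mathbb R)^\times$. Then $\alpha/\alpha^c$ is a unit lying in $\mathcal U$, all of whose complex absolute values are one. So it equals $1$. It follows that $\alpha$, $u$ and $z$ all come from $F$, and $\eta(x)=1$. Thus $\eta$ defines a character of a subgroup of the finite group $\mathbb A_K^\times/K^\times\mathcal U(K\otimes\mathbb R)^\times$. Extend it to a character $\psi_1$ of the whole group.

Fix a CM type $\Sigma$. By Grunwald's theorem \cite[Chapter X, Theorem 5]{AT}, there are Hecke characters of finite order with any prescribed finite order components at finitely many primes. So we can choose one, say $\varphi$, such that $\psi_1\varphi/\varphi^c$ is the unramified quadratic character at each $w\in\Sigma$. Let $\psi_0$ be the prime-to-$p$ part of $\psi_1\varphi/\varphi^c$. Its restriction to $\mathbb A_F^\times$ is still $\eta$.

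Put $\psi=\psi_0\langle\chi_\cyc\rangle^{1/2}$, and let $O$ be generated over $\Z_p$ by $\mu_p$ and the values of $\psi_0$. Then
\[
\det\Ind_K^F\psi=\varepsilon\eta\langle\chi_\cyc\rangle=\chi_\cyc .
\]
The character $\bar\psi$ is unramified and non-trivial at the primes in $\Sigma$. It is ramified at their conjugates, since $\bar\psi\bar\psi^c=\bar\omega$. Away from $p$, it is ramified wherever $\psi$ is. So all the hypotheses hold, and the proof of Theorem \ref{thm:examples} is complete.\qed

\end{document}
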